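\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Problem}{Problem}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{notation}[Theorem]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sC}{\mathscr{C}}
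\newcommand{\sE}{\mathscr{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Smoothing stable maps with special and singular ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary stable map to be eventually smoothable. At a ghost component of genus $g$, it involves only the pointed ghost and the $(2g-1)$-jets of the map at the attaching points. We then extract from it explicit rank inequalities on Taylor coefficients. These are necessary for all ghosts, and sufficient whenever an associated Brill--Noether locus has the expected dimension. This gives a closed-form answer for arbitrary attaching points, and arbitrary rational tails, on every smooth plane quartic and on a general curve of genus at most five. In every genus $g\ge 10$ it does so for all smooth pointed curves outside a locus of codimension five.
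\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety. Following Rezaee and Swaminathan \cite{RS1}, we call a stable map $f:\sC\to X$ \emph{eventually smoothable} if, for some embedding $X\subset\bP^N$, it is a limit of maps from smooth curves to $\bP^N$. They posed the following problem.

\begin{Problem}
Characterize the eventually smoothable stable maps.
\end{Problem}

Their main theorem is a sufficient condition: stable maps with \emph{model ghosts} are eventually smoothable. This condition requires the contracted sub-curves of positive genus to be smooth, and even then it is not necessary. Here we prove a criterion which applies to every stable map. We then evaluate it in closed form for a large class of contracted curves, which may be reducible and may be attached at special points.

\subsection{Main results}

Let $f:\sC\to X$ be a non-constant stable map, and let $\sE\subset\sC$ be the union of the irreducible components on which $f$ is non-constant. A \emph{ghost} is a connected component $C$ of the union of the remaining irreducible components. Write $g$ for its arithmetic genus, $q$ for the point $f(C)$, and $p_1,\dots,p_n$ for the points of $C\cap\sE$. Fix any local coordinate $x_i$ on $\sE$ at $p_i$. Let $J$ be the vector space with basis $e_{ij}$, where $1\le i\le n$ and $j\ge1$. If $h$ is a function on $\sE$ near the points $p_i$, let $\langle e_{ij},h\rangle$ be the coefficient of $x_i^j$ in its Taylor series at $p_i$.

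\begin{Definition}[Relations]
The \emph{space of relations} of $f$ at $C$ is
\[
N_f=\{v\in J:\langle v,h\circ f\rangle=0\text{ for all }h\in\cO_{X,q}\}.
\]
\end{Definition}

\begin{Definition}[Limit planes]\label{def:Z}
Let $(C_s,p_i(s))_{s\in B}$ be a versal deformation of $(C,p_1,\dots,p_n)$, with fibrewise coordinates $z_i$ centred at $p_i(s)$. For $C_s$ smooth and $\tau\in(\bC^*)^n$, let $V(s,\tau)\subset J$ be the $g$-plane consisting of the vectors
\[
\sum_{i=1}^n\sum_{j=1}^{2g-1}\tau_i^j\,\omega_{ij}\,e_{ij},
\qquad \omega\in H^0(C_s,\omega_{C_s}),\quad \omega=\sum_{j\ge1}\omega_{ij}z_i^{j-1}dz_i\ \text{ near }p_i(s).
\]
We denote by $Z(C)$ the set of all limits of $V(s,\tau)$ as $(s,\tau)\to(0,0)$.
\end{Definition}

Thus $Z(C)$ is a projective algebraic set: it is the central fibre of the blow-up of $B\times\bC^n$ along the maximal minors of a $g\times n(2g-1)$ matrix. It depends only on the pointed curve $C$. For $g=0$ it consists of the zero subspace.

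\begin{Main}[see Theorem \ref{thm:A}, Residue criterion]\label{main:A}
A non-constant stable map $f$ is eventually smoothable if and only if, at each ghost $C$, the space $N_f$ contains a member of $Z(C)$.
\end{Main}

There is no hypothesis on the ghosts. Moreover, if $\sC$ has genus $G\ge1$, the $(2G-1)$-uple of any given embedding of $X$ suffices. So the eventually smoothable maps form a closed set, which is the sharp compactification sought in \cite{RS1} (Corollary \ref{cor:sharp}).

Definition \ref{def:Z} still involves a limit, and our second result removes it. We state it first for smooth $C$. Choose integers $d_i\ge1$ and scalars $c_i\in\bC^*$, and put $D_m=\sum_i\lfloor m/d_i\rfloor p_i$. Let $F_m\subset J$ be spanned by the $e_{ij}$ with $jd_i<m$, together with the vectors
\[
\sum_{jd_i=m}c_i^j\,\omega_{ij}\,e_{ij},\qquad \omega\in H^0(C,\omega_C(-D_{m-1})).
\]
We call $C$ a {\bf Schubert ghost} of $f$ if $d$ and $c$ can be chosen so that
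\begin{equation}\label{eq:intro}
\dim(N_f\cap F_m)\ \ge\ g-h^0(C,\omega_C(-D_m))\qquad\text{for all }m\ge1.
\end{equation}
The choice is {\bf dimensionally proper} if the locus in $\cM_{g,n}$ on which all the numbers $h^0(D_m)$ keep their values has the expected codimension at $(C,p_1,\dots,p_n)$.

Both notions extend to all nodal ghosts (Definitions \ref{def:schubert} and \ref{def:proper}). A ghost of positive genus consists of a \emph{core} $C_0$ and rational tails. The points $y_1,\dots,y_k\in C_0$ where a tail or a branch of $\sE$ is attached are its \emph{roots}. Tails replace the vectors $c_i^je_{ij}$ by other explicit vectors, and for a reducible core one uses limit canonical series.

\begin{Main}[see Theorem \ref{thm:B}, Schubert criterion]\label{main:B}
All ghosts of an eventually smoothable stable map are Schubert ghosts. Conversely, if each ghost of $f$ is a Schubert ghost for a dimensionally proper choice, then $f$ is eventually smoothable.
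\end{Main}

\begin{Main}[see Appendix \ref{app}]\label{main:C}
Let $C$ be a ghost with smooth core $C_0$ of genus $g\ge1$, with $k$ roots, and with arbitrary rational tails. Every choice is dimensionally proper in each of the following cases.
\begin{enumerate}[\normalfont(i)]
\item $g\le2$, or $g=3$ and $C_0$ is not hyperelliptic. The roots are arbitrary.
\item $C_0$ is general in $\cM_g$, and $g\le5$ or $k\le4$. The roots are arbitrary.
\item $g\ge3$, and $(C_0,y_1,\dots,y_k)$ lies outside a certain closed subset of $\cM_{g,k}$ of codimension at least $\min\{5,1+g/3\}$.
\end{enumerate}
\end{Main}

For such ghosts the rank inequalities are therefore a complete answer to the Problem. With a single attaching point they become a comparison of two lists of integers.

\begin{Example}[see \S\ref{sub:examples}]
Let $C$ be the only ghost of $f$. Suppose that it is smooth and is attached at one point, which is a dimensionally proper Weierstrass point with gaps $\ell_1<\dots<\ell_g$. Then $f$ is eventually smoothable if and only if, for each $a$, at least $a$ of the integers $1,\dots,\ell_a$ are not vanishing orders of functions $h\circ f$. For gaps $1,2,3,6,7$, this shows that $x\mapsto(x^4,x^5+x^7)$ is eventually smoothable, although it does not have a model ghost.
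\end{Example}

The dimension hypothesis in Theorem \ref{main:B} cannot be dropped. The inequalities are not sufficient at a Weierstrass point of a hyperelliptic curve of genus $3$ (Example \ref{ex:hyp}), so the exception in Theorem \ref{main:C}(i) is needed.

\subsection{Strategy of the proof}

A smoothing of $\sC$ has local equation $x_iz_i=\tau_i$ at $p_i$. Substituting $x_i=\tau_i/z_i$ into a function on the total space and applying the residue theorem gives $g$ linear conditions. In the limit they define a member of $Z(C)$. A Riemann--Roch count shows that these are the only conditions for a section of a positive line bundle to extend. This proves Theorem \ref{main:A}.

If $\tau_i$ has order $d_i$, then $V(s,\tau)$ is essentially the translate of a convergent family of planes by a one-parameter subgroup. Any limit of such translates lies in a Schubert variety, which gives \eqref{eq:intro}. Conversely, the parameters that lead to a given point of the open Schubert cell satisfy a system of equations. Under the dimension hypothesis, no component of its solution set can lie in the central fibre. Theorem \ref{main:C} comes from a study of the map $u\otimes\omega\mapsto du\cdot\omega$.

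\subsection{Relations to previous work}

The closest works are \cite{RS1} and its sequel \cite{RS2}. Model ghosts correspond to the planes $\lim V(0,(t^{d_1},\dots,t^{d_n}))$, for which the pointed curve does not move (Remark \ref{rem:model}). The first-order obstruction of \cite{RS2}, which extends results of \cite{DW,ES} for algebraic targets, is the first non-trivial inequality in \eqref{eq:intro}. Complete criteria were found in genus one by Vakil and Zinger \cite{Va,Zi}, and in genus two by Niu \cite{Niu}; see also \cite{HLN,BC}.

Several of our tools are borrowed. Studying stable maps through the direct image of a line bundle goes back to Hu and Li \cite{HL}, and \cite{CMMW} uses blow-ups of such sheaves in all genera. Residue descriptions of Gorenstein contractions appear in \cite{CC,NW}. The notion of dimensional properness and the method of smoothing by a dimension count are due to Eisenbud and Harris \cite{EH1,EH2}. For limit canonical series, see also \cite{EM}. Our treatment of rational tails adapts Bhargava's $P$-orderings \cite{Bh}, and the first case of Lemma \ref{lem:short} is a variant of an argument of Arbarello and Cornalba \cite{AC}. The opposite question, of which ghosts arise from a given singularity, is studied in \cite{Pi,Ha,CY}.

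\subsection{Future directions}

We do not know whether Theorem \ref{main:C}(ii) holds when $g\ge6$ and $k\ge5$. This is a Brill--Noether problem for chains of divisors with moving support, close to the problems treated in \cite{Fa,CL}. For a general core of any genus we do show that the core never needs to be deformed (Proposition \ref{prop:isotrivial}). Where dimensional properness fails, Theorem \ref{main:A} still applies, but we have no closed form for $Z(C)$.

\subsection*{Structure of the paper}
Section \ref{sec:review} collects standard facts. Section \ref{sec:residue} proves Theorem \ref{main:A}. Section \ref{sec:schubert} proves Theorem \ref{main:B} and gives examples. Theorem \ref{main:C} is proved in Appendix \ref{app}.

\subsection*{Conventions}
We work over $\bC$ and use holomorphic families. The symbol $\bD$ denotes a small disc with coordinate $t$, and $K$ is the fraction field of $\bC\{t\}$. Parameter spaces are shrunk without comment. The \emph{order} and the \emph{leading term} of a non-zero series $t^mv_m+t^{m+1}v_{m+1}+\cdots$ with $v_m\ne0$ are $m$ and $v_m$. For a graded vector space we write $E_{<m}=\bigoplus_{j<m}E_j$, and similarly for other inequalities.

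\section{Review of limits and Schubert varieties}\label{sec:review}

This section records the facts about limits, Grassmannians and curves that are used later.

\subsection{Limits}\label{sub:limits}
Let $E$ be a finite-dimensional vector space and let $P\subset E\otimes K$ be a $K$-subspace of dimension $r$. The leading terms of the non-zero elements of $P$, together with $0$, form an $r$-dimensional subspace of $E$. It is the limit of $P$ in $\Gr(r,E)$ as $t\to0$.

We also use \emph{curve selection}: if $A'$ is a nowhere dense analytic subset of an analytic space $A$, then every point of $A$ is the centre of a holomorphic disc in $A$ whose other points avoid $A'$.

\subsection{Schubert varieties}
Let $E=\bigoplus_{m=1}^ME_m$, with splittings $E_m=W_m\oplus W'_m$. Put $g=\sum\dim W_m$ and $F_m=E_{<m}\oplus W_m$. The graphs of the linear maps $u:\bigoplus W_m\to\bigoplus W_m'$ form a chart of $\Gr(g,E)$. Write $u_{m'm}:W_m\to W'_{m'}$ for the blocks of $u$. Let $u^-$ be the part of $u$ made of the blocks with $m'<m$, and let $U=\{u:u=u^-\}$.

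\begin{Lemma}\label{lem:chart}
\begin{enumerate}[\normalfont(a)]
\item The automorphism $\Lambda(t)$ which acts on $E_m$ by $t^m$ preserves the chart and multiplies $u_{m'm}$ by $t^{m'-m}$.
\item We have $u^-=0$ if and only if the graph of $u$ meets each $E_{>m}$ in dimension $\dim W_{>m}$.
\item $U$ is dense in $\Omega=\{V\in\Gr(g,E):\dim(V\cap F_m)\ge\dim W_{\le m}\text{ for all }m\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) is immediate. The intersection of the graph with $E_{>m}$ injects into $W_{>m}$, and it surjects exactly when $u(W_{>m})\subset W'_{>m}$. This gives (b). Likewise, the graph lies in $\Omega$ exactly when $u(W_{\le m})\subset W'_{<m}$ for all $m$. So $U$ is open and non-empty in $\Omega$, which is a Schubert variety and hence irreducible.
\end{proof}

\subsection{Curves}
We use the standard deformation theory of stable pointed curves \cite[Chapter XI]{ACG}. In particular, if a stable pointed curve is cut at some nodes, then deforming the pointed pieces versally and plumbing these nodes gives a family from which every small deformation is induced. We also need Gieseker's theorem.

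\begin{Theorem}[\cite{Gi}]\label{thm:petri}
On a general curve of genus $g$, the map $H^0(\cO(D))\otimes H^0(\omega(-D))\to H^0(\omega)$ is injective for every divisor $D$.
\end{Theorem}

On such a curve $h^0(D)h^1(D)\le g$ for all $D$. Moreover, the base point free pencil trick gives $h^1(2A)=0$ for any fibre $A$ of a non-constant map to $\bP^1$.

\section{Residue criterion for eventual smoothability}\label{sec:residue}

In \S\ref{sub:arcs} we describe $Z(C)$ by one-parameter families. In \S\ref{sub:extend} we determine which functions extend to a given smoothing of $\sC$. Theorem \ref{main:A} is deduced in \S\ref{sub:A}.

\subsection*{Notation for this section}
\begin{center}
\begin{tabular}{rl}
$G$, $g$ & Arithmetic genera of $\sC$ and of a ghost $C$.\\
$\rho(\omega)$ & Rescaled Taylor series of a differential (Definition \ref{def:arc}).\\
$\pi:\cX\to\bD$ & Smoothing of $\sC$ (\S\ref{sub:extend}).\\
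$V_C$ & Member of $Z(C)$ obtained from $\cX$ (\S\ref{sub:extend}).
\end{tabular}
\end{center}

\subsection{Arcs}\label{sub:arcs}

\begin{Definition}[Arc]\label{def:arc}
An \emph{arc} for the ghost $C$ consists of a deformation $(C_t,p_i(t))$ of $(C,p_i)$ over $\bD$ which is smooth for $t\ne0$, fibrewise coordinates $z_i$ centred at $p_i(t)$, and non-zero elements $\tau_i\in t\,\bC\{t\}$. Let $H_K$ be the space of sections of the relative dualizing sheaf, tensored with $K$. It has dimension $g$ over $K$. For $\omega\in H_K$ with expansions $\sum_j\omega_{ij}(t)z_i^{j-1}dz_i$, put
\[
\rho(\omega)=\sum_i\sum_{j\ge1}\tau_i^j\,\omega_{ij}\,e_{ij}\in J((t)).
\]
The \emph{limit} of the arc is the set of leading terms of the non-zero $\rho(\omega)$, together with $0$.
\end{Definition}

\begin{Lemma}\label{lem:arcs}
The limits of arcs are exactly the members of $Z(C)$.
\end{Lemma}
\begin{proof}
Let $\omega\ne0$ and fix $i$. Near $p_i$ write $\omega=t^a\varphi(z_i,t)dz_i$, with $\varphi$ holomorphic and $\varphi(z_i,0)\not\equiv0$. For $t\ne0$ the differential has $2g-2$ zeros. By Hurwitz's theorem, $\varphi(z_i,0)$ vanishes to order at most $2g-2$. Hence the minimal order of the $\omega_{ij}$ is attained at some $j\le2g-1$. As $\tau_i(0)=0$, the terms with $j\ge2g$ do not contribute to the leading term of $\rho(\omega)$. So we may truncate $\rho$ at $j=2g-1$, and by \S\ref{sub:limits} the limit of an arc is a limit in a Grassmannian.

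Next, replace $z_i$ by $z_i'=\lambda_i(t)z_i+O(z_i^2)$ and $\tau_i$ by $\tau_i'=\lambda_i\tau_i$. Then
\[
(\tau_i')^j\omega'_{ij}=\tau_i^j\omega_{ij}+\tau_i\sum_{l<j}\beta_{ijl}\,\tau_i^l\omega_{il}
\qquad\text{with }\beta_{ijl}\in\bC\{t\},
\]
so the leading terms are unchanged. We may therefore assume that the arc and its coordinates are pulled back from the family of Definition \ref{def:Z}. Its limit then lies in $Z(C)$. The converse follows from curve selection in the closure of the graph of $(s,\tau)\mapsto V(s,\tau)$.
\end{proof}

\subsection{Extending functions}\label{sub:extend}

A \emph{smoothing} of $\sC$ is a proper flat family $\pi:\cX\to\bD$ with central fibre $\sC$ and all other fibres smooth. Near $p_i$ it is given by an equation $x_iz_i=\tau_i(t)$. We can arrange that $x_i$ restricts to the chosen coordinate on $\sE$, since the substitution $(x_i,z_i)\mapsto(x_i\lambda(x_i),z_i/\lambda(x_i))$ preserves the equation for any unit $\lambda$.

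Cut the fibres along the circles $|z_i|=\delta$, keep the side which converges to a part of $C$, and glue in the discs $|z_i|\le\delta$. This produces an arc for $C$, whose limit we denote by $V_C$. Conversely, any collection of arcs, one for each ghost, comes from a smoothing in this way: join the families $C_t$ to $\sE\times\bD$ by the equations $x_iz_i=\tau_i$, and plumb the nodes of $\sE$ with parameter $t$.

\begin{Lemma}[Residue condition]\label{lem:residue}
If $h$ is holomorphic on a neighborhood of $C$ in $\cX$, then $\langle V_C,h|_\sE\rangle=0$.
\end{Lemma}
\begin{proof}
Near $p_i$ write $h=\sum_{j\ge1}h_{ij}(t)x_i^j+h_i'(z_i,t)$, with $h_i'$ holomorphic. Let $\omega\in H_K$. For small $\delta$ and then small $t\ne0$, the form $h\omega$ is holomorphic on $C_t\setminus\bigcup_i\{|z_i|<\delta\}$. Its integral over the boundary therefore vanishes. Since $x_i=\tau_i/z_i$ there, we get
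\[
\sum_{i,j}h_{ij}(t)\,\tau_i^j\,\omega_{ij}(t)=0.
\]
If $\rho(\omega)$ has order $m$ and leading term $v$, the coefficient of $t^m$ in this identity is $\langle v,h|_\sE\rangle$.
\end{proof}

Fix an embedding $X\subset\bP^r$, and let $D$ be the pullback under $f$ of a general hyperplane. It is supported at smooth points of $\sC$, misses the ghosts, and meets every component of $\sE$. Using local sections of $\pi$, extend it to a divisor $\cD$ on $\cX$. We regard sections of $\cO(aD)$ as rational functions.

\begin{Proposition}\label{prop:extend}
Let $a\ge\max\{1,2G-1\}$. A section of $\cO_\sC(aD)$ extends to a section of $\cO_\cX(a\cD)$ if and only if it is annihilated by $V_C$ for every ghost $C$. Moreover, the germs of functions on $\sC$ along $C$ which are annihilated by $V_C$ form a ring.
\end{Proposition}
\begin{proof}
For any $a\ge1$, let $\Gamma'_a\subset H^0(\sC,\cO(aD))$ be the space of sections that extend. Let $\Gamma_a$ be the space of those annihilated by all the $V_C$. Lemma \ref{lem:residue} gives $\Gamma_a'\subset\Gamma_a$. Put $\chi_a=a\deg D+1-G$. The sheaf $\pi_*\cO(a\cD)$ is free of rank at least $\chi_a$, and its fibre at $0$ is $\Gamma_a'$. Hence
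\begin{equation}\label{eq:count}
\dim\Gamma_a=\chi_a\quad\Longrightarrow\quad\Gamma_a'=\Gamma_a .
\end{equation}

Let $\sS'$ be obtained from $\sE$ by gluing the attaching points of each ghost $C$ transversally to one point $o_C$. Then $H^0(\sC,\cO(aD))=H^0(\sS',\cO(aD))$ and $\chi(\cO_{\sS'})=1-G+\sum_Cg(C)$. The annihilator $A_C\subset\cO_{\sS',o_C}$ of $V_C$ has codimension $g(C)$. It contains the constants and the power $\mathfrak m_C^{2G+1}$ of the maximal ideal.

Since $D$ is ample on $\sS'$, for $a\gg0$ we have $H^1(\sS',\cO(aD))=0$, and $H^0(\sS',\cO(aD))$ surjects onto $\prod_C\cO_{\sS',o_C}/\mathfrak m_C^{2G+1}$. For such $a$ it follows that $\dim\Gamma_a=\chi_a$, so $\Gamma_a=\Gamma'_a$, and that $\Gamma_a$ surjects onto each $A_C/\mathfrak m_C^{2G+1}$. As $\Gamma_a'\cdot\Gamma_a'\subset\Gamma'_{2a}\subset\Gamma_{2a}$, each $A_C$ is a ring. This is the last assertion.

Replacing the local rings $\cO_{\sS',o_C}$ by the $A_C$ now gives a connected reduced projective curve $\sS$ of arithmetic genus $G$, with $\Gamma_a=H^0(\sS,\cO(aD))$ for all $a\ge1$. By \eqref{eq:count}, it remains to show that $H^1(\sS,\cO(aD))=0$ for $a\ge2G-1$. This is a standard argument; compare \cite{CFHR}. If the group is non-zero, duality gives a non-zero map $\cO(aD)\to\omega_\sS$. Let $T$ be the union of the components on which it is generically non-zero. The map factors through an injection $\cO_T(aD)\to\omega_T$ with finite cokernel. Comparing Euler characteristics gives
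\[
a\le\deg(aD|_T)\le-2\chi(\cO_T)\le2h^1(\cO_T)-2\le2G-2,
\]
a contradiction.
\end{proof}

\subsection{The criterion}\label{sub:A}

\begin{Theorem}[Residue criterion]\label{thm:A}
Let $f:\sC\to X\subset\bP^r$ be a non-constant stable map of genus $G$, and let $a\ge\max\{1,2G-1\}$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $f$ is eventually smoothable.
\item At each ghost $C$, the space $N_f$ contains a member of $Z(C)$.
\item The composition of $f$ with the $a$-uple embedding of $\bP^r$ is a limit of maps from smooth curves.
\end{enumerate}
\end{Theorem}
\begin{proof}
Assume (i). By curve selection there is a smoothing $\cX$ of $\sC$ and a map $\cX\to\bP^N$ extending $f$, for some embedding $X\subset\bP^N$. Each $h\in\cO_{X,q}$ lifts to $\cO_{\bP^N,q}$, so $h\circ f$ extends to a neighborhood of $C$ in $\cX$. Lemma \ref{lem:residue} gives $V_C\subset N_f$, which proves (ii).

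Assume (ii). By Lemma \ref{lem:arcs} and plumbing, there is a smoothing $\cX$ with $V_C\subset N_f$ at every ghost. Let $\ell$ be the linear form defining $D$. For each monomial $P$ of degree $a$, the function $(P/\ell^a)\circ f$ is annihilated by every $V_C$. By Proposition \ref{prop:extend} it extends to a section of $\cO(a\cD)$. These sections have no common zero on $\sC$, and hence none for small $t$. They define the family required in (iii). Finally, (iii) implies (i) by definition.
\end{proof}

\begin{Corollary}[Sharp compactification]\label{cor:sharp}
The eventually smoothable maps form a closed subset of $\Mbar_G(X,\beta)$ containing $\cM_G(X,\beta)$. For any embedding $X\subset X'$ of projective varieties, it is the inverse image of the corresponding subset for $X'$.
\end{Corollary}
\begin{proof}
Constant maps are smoothable. For $\beta\ne0$, condition (iii) is closed, and it depends only on the composite map to $\bP^r$.
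\end{proof}

\begin{remark}[Model ghosts]\label{rem:model}
Let $C$ be smooth, and take the constant family with $\tau_i=t^{d_i}$. The limit of this arc is spanned by the vectors $\sum_{jd_i=m}\omega_{ij}e_{ij}$, for $m\ge1$ and $\omega\in H^0(\omega_C(-D_{m-1}))$. By Serre duality, its annihilator is the completion of the model algebra $\bigoplus_m H^0(D_m)/H^0(D_{m-1})$ of \cite{RS1}. Since the coordinates $x_i$ are arbitrary, Theorem \ref{thm:A} contains \cite[Theorem B]{RS1}.
\end{remark}

For a general curve, all of $Z(C)$ is obtained by letting only the points move.

\begin{Proposition}\label{prop:isotrivial}
For $g\ge2$ and $n\ge1$ there is a dense open subset of $\cM_g$ with the following property. If an $n$-pointed ghost $C$ consists of a curve $C_0$ in this subset and rational tails, then each member of $Z(C)$ is the limit of an arc with $C_t\simeq C_0$ for all $t\ne0$.
\end{Proposition}
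\begin{proof}
Cover the inverse image of $\cM_g$ in $\Mbar_{g,n}$ by finitely many irreducible \'etale charts $B$ carrying algebraic coordinates $z_i$. Let $\widehat B$ be the closure of the graph of $V(s,\tau)$ over $B\times\bC^n$, and let $\partial\subset\widehat B$ be the complement of the graph. Each component of each fibre of $\widehat B\to\cM_g$ has dimension at least $\dim\widehat B-(3g-3)$. Since $\dim\partial<\dim\widehat B$, the fibres of $\partial$ over a dense open subset of $\cM_g$ have smaller dimension. Now apply curve selection in the fibre of $\widehat B$ over $C_0$.
\end{proof}

\section{Stable maps with Schubert ghosts}\label{sec:schubert}

Fix a ghost $C$ of genus $g\ge1$. In \S\ref{sub:core} and \S\ref{sub:tails} we describe the contributions of its core and of its tails to the limit of an arc. In \S\ref{sub:B} we prove Theorem \ref{main:B}, and in \S\ref{sub:examples} we give examples.

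\subsection*{Notation for this section}
\begin{center}
\begin{tabular}{rl}
$C_0$, $y_\alpha$ & Core and roots of $C$ (\S\ref{sub:core}).\\
$\widetilde B$, $L_b$ & Space of limit series, and the series at $b\in\widetilde B$ (Definition \ref{def:series}).\\
$d_\epsilon$, $c_\epsilon$ & Weight and scalar at a node $\epsilon$ (Definition \ref{def:adapted}).\\
$\phi_{\alpha l}$, $w_{\alpha l}$ & Adapted vectors and their weights (Definition \ref{def:adapted}).\\
$D_m$, $W_m$, $F_m$ & Divisors on $C_0$ and subspaces of $J$ (Definition \ref{def:schubert}).\\
$Y$, $\kappa$ & Brill--Noether locus, expected codimension (Definition \ref{def:proper}).
\end{tabular}
\end{center}

\subsection{The core}\label{sub:core}

A \emph{tail} of $C$ is a maximal connected sub-curve of genus $0$ which meets the rest of $C$ in a single node. Removing the tails leaves the \emph{core} $C_0$. The \emph{roots} $y_1,\dots,y_k$ are the points where $C_0$ meets a tail or $\sE$. Let $B_0$ be the Kuranishi space of $(C_0,y_1,\dots,y_k)$, and let $\xi_\alpha$ be a fibrewise coordinate centred at $y_\alpha$.

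On a smooth fibre, the first $2g-1$ Taylor coefficients at the roots embed the space of differentials in $\bC^{k(2g-1)}$. This gives a meromorphic map from $B_0$ to a Grassmannian. Let $\widetilde B\to B_0$ be the normalization of the closure of its graph. Given $b\in\widetilde B$, choose $g$ coordinates of $\bC^{k(2g-1)}$ which are independent on the corresponding plane. Let $\omega^1,\dots,\omega^g$ be the dual basis of differentials on the smooth fibres near $b$. They depend meromorphically on the point of $\widetilde B$, and their first $2g-1$ coefficients at each root are holomorphic.

\begin{Lemma}
Near each root, the $\omega^a$ are holomorphic over a neighborhood of $b$.
\end{Lemma}
\begin{proof}
If not, then by normality some $\omega^a$ has a pole, near some $y_\alpha$, along a divisor of $\widetilde B$. Restrict to a general disc transverse to this divisor and clear the pole. We obtain differentials on smooth curves which converge, near $y_\alpha$, to a non-zero germ vanishing to order at least $2g-1$. This contradicts Hurwitz's theorem.
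\end{proof}

\begin{Definition}[Limit series]\label{def:series}
The \emph{limit series} $L_b$ is the $g$-dimensional space of $k$-tuples of germs of differentials at the roots which is spanned by the values of $\omega^1,\dots,\omega^g$ at $b$. For an effective divisor $D$ supported on the roots, $L_b(-D)$ is the subspace vanishing along $D$.
\end{Definition}

If $C_0$ is irreducible, then $\widetilde B=B_0$ and $L_0=H^0(C_0,\omega_{C_0})$.

\subsection{The tails}\label{sub:tails}

\begin{notation}
Let $P_i=(\epsilon_1,\dots,\epsilon_N)$ be the sequence of nodes of $\sC$ that one crosses in going from the core to the $i$th branch of $\sE$ within $C$. Thus $\epsilon_1$ is a root $y_\alpha$ and $\epsilon_N=p_i$. We write $i\in I_\alpha$ in this case. If $p_i\in C_0$, then $N=1$. On each component of a tail fix an affine coordinate with its pole at the node leading to the core. Let $\zeta_\epsilon$ be its value at any other node $\epsilon$ of that component, and put $\zeta_\epsilon=0$ if $\epsilon$ is a root.
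\end{notation}

\begin{Definition}[Adapted vectors]\label{def:adapted}
Choose a \emph{weight} $d_\epsilon\in\mathbb Z_{>0}$ and a \emph{scalar} $c_\epsilon\in\bC^*$ for each $\epsilon\in\bigcup P_i$. For $i,j\in I_\alpha$ put
\[
d_{ij}=\sum_{\epsilon\in P_i\cap P_j}d_\epsilon,\qquad
c_{ii}=\prod_{\epsilon\in P_i}c_\epsilon,\qquad
c_{ij}=(\zeta_{\epsilon'}-\zeta_{\epsilon''})\prod_{\epsilon\in P_i\cap P_j}c_\epsilon\quad(i\ne j),
\]
where $\epsilon'\in P_i$ and $\epsilon''\in P_j$ are the first nodes at which the two sequences differ. For each $\alpha$, start with $m_j=0$ for all $j\in I_\alpha$, and perform the following step for $l=1,2,\dots$. Put $\nu_i=d_{ii}+\sum_{j\in I_\alpha}m_jd_{ij}$ and
\[
w_{\alpha l}=\min_{i\in I_\alpha}\nu_i,\qquad
\phi_{\alpha l}=\sum_{i:\ \nu_i=w_{\alpha l}}\Big(c_{ii}\prod_{j\in I_\alpha}c_{ij}^{m_j}\Big)e_{i,m_i+1}.
\]
Then add $1$ to $m_i$, for the least $i$ attaining the minimum. We call $\phi_{\alpha l}$ an \emph{adapted vector} of weight $w_{\alpha l}$.
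\end{Definition}

The weights $w_{\alpha l}$ increase strictly with $l$, because all $d_{ij}$ are positive. If $i$ is the index chosen at step $l$, then $e_{i,m_i+1}$ occurs in $\phi_{\alpha l}$ and in no later vector. Hence the adapted vectors are linearly independent.

\begin{Example}
If $y_\alpha=p_i$, then $\phi_{\alpha l}=c_{p_i}^le_{il}$ has weight $ld_{p_i}$, as in the introduction. Suppose instead that the tail at $y_\alpha$ is one line containing $p_1$ and $p_2$, and that all weights and scalars are $1$. Up to non-zero factors, the adapted vectors are $e_{11}+e_{21}$, $e_{21}$, $e_{12}-e_{22}$, $e_{22},\dots$, of weights $2,3,5,6,\dots$.
\end{Example}

We now put arcs into a normal form. Deform the core over $B_0$, and let the positions $\zeta_\epsilon$ on the tails vary. At a node $\epsilon\in\bigcup P_i$ of $C$, let $\xi$ be the coordinate on the side of the core and $\xi'$ the coordinate on the other side, and plumb by $\xi=\zeta_\epsilon+\tau_\epsilon\xi'$. At $p_i$ use the coordinate $z_i=\xi-\zeta_{p_i}$, and put $\tau_{p_i}=\tau_i$. Every deformation of $C$ is induced from this family. By the proof of Lemma \ref{lem:arcs}, it is enough to consider arcs in this family with these coordinates.

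Such an arc determines weights and scalars by $\tau_\epsilon=c_\epsilon t^{d_\epsilon}+\cdots$. Its image in $B_0$ lifts to a disc in $\widetilde B$, with some centre $b$ over $0$. For $t\ne0$, the curve $C_t$ is the corresponding deformation of the core. Composing the plumbing relations along $P_i$ gives
\[
\xi_\alpha=a_i+\sigma_i\frac{z_i}{\tau_i},\qquad
a_i=\sum_{r=1}^N\zeta_{\epsilon_r}\tau_{\epsilon_1}\cdots\tau_{\epsilon_{r-1}},\qquad
\sigma_i=\tau_{\epsilon_1}\cdots\tau_{\epsilon_N}.
\]
In particular $a_i(0)=0$, and
\begin{equation}\label{eq:lead}
\sigma_i=c_{ii}t^{d_{ii}}+\cdots,\qquad a_i-a_j=c_{ij}t^{d_{ij}}+\cdots,\qquad d_{ij}<d_{ii}\quad(j\ne i).
\end{equation}

Let $H\subset H_K$ be the $\bC\{t\}$-span of $\omega^1,\dots,\omega^g$, so that $H/tH=L_b$. Put $\psi_{\alpha l}=\prod_j(\xi_\alpha-a_j)^{m_j}d\xi_\alpha$, with the exponents $m_j$ used at step $l$. Successive division by linear factors shows that, near $y_\alpha$, each $\omega\in H$ has expansions
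\begin{equation}\label{eq:newton}
\omega=\sum_{l\le l_0}\omega_{\alpha l}(t)\,\psi_{\alpha l}+(\text{holomorphic function})\cdot\psi_{\alpha,l_0+1}\qquad(l_0\ge0).
\end{equation}
The $\omega_{\alpha l}(t)$ are holomorphic, and $\omega_{\alpha l}(0)$ is the coefficient of $\xi_\alpha^{l-1}d\xi_\alpha$ in the image of $\omega$ in $L_b$.

\begin{Lemma}\label{lem:expansion}
Let $\omega\in H$ and $M\ge1$, and put
\[
\rho_M(\omega)=\sum_{w_{\alpha l}\le M}t^{w_{\alpha l}}\,\omega_{\alpha l}(t)\,\phi_{\alpha l}.
\]
If $\rho_M(\omega)$ has order at most $M$, then it has the same leading term as $\rho(\omega)$.
\end{Lemma}
\begin{proof}
The coefficient of $e_{ij}$ in $\rho(\omega)$ is the coefficient of $\theta^{j-1}d\theta$ after the substitution $\xi_\alpha=a_i+\sigma_i\theta$. This rule also defines $\rho$ on germs at $y_\alpha$. The substitution turns $\psi_{\alpha l}$ into
\[
\sigma_i^{m_i+1}\theta^{m_i}\prod_{j\ne i}(a_i-a_j+\sigma_i\theta)^{m_j}\,d\theta .
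\]
By \eqref{eq:lead}, we get $\rho(\psi_{\alpha l})=t^{w_{\alpha l}}(\phi_{\alpha l}+O(t))$. Multiplying a germ by a holomorphic function does not lower the order of its image under $\rho$. So \eqref{eq:newton} gives
\[
\rho(\omega)=\sum_{w_{\alpha l}\le M}t^{w_{\alpha l}}\omega_{\alpha l}(t)\big(\phi_{\alpha l}+O(t)\big)+O(t^{M+1}).
\]
The claim follows because the $\phi_{\alpha l}$ are linearly independent.
\end{proof}

\subsection{The Schubert criterion}\label{sub:B}

\begin{Definition}[Schubert ghost]\label{def:schubert}
Choose $b\in\widetilde B$ over $0$, weights $d$ and scalars $c$. For $m\ge0$ put
\[
D_m=\sum_\alpha\#\{l:w_{\alpha l}\le m\}\cdot y_\alpha .
\]
Let $E_m\subset J$ be the span of the adapted vectors of weight $m$. For $\omega\in L_b$, write $\omega_{\alpha l}$ for the coefficient of $\xi_\alpha^{l-1}d\xi_\alpha$, and put
\[
W_m=\Big\{\sum_{w_{\alpha l}=m}\omega_{\alpha l}\phi_{\alpha l}:\omega\in L_b(-D_{m-1})\Big\}\subset E_m,\qquad F_m=E_{<m}\oplus W_m .
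\]
We call $C$ a \emph{Schubert ghost} of $f$ for the choice $(b,d,c)$ if
\begin{equation}\label{eq:rank}
\dim(N_f\cap F_m)\ge g-\dim L_b(-D_m)\qquad\text{for all }m\ge1.
\end{equation}
It is a \emph{Schubert ghost} if this holds for some choice.
\end{Definition}

\begin{Definition}[Dimensionally proper]\label{def:proper}
Let $Y\subset\widetilde B$ be the locus of points $b'$ near $b$ such that $\dim L_{b'}(-D_m)=\dim L_b(-D_m)$ for all $m$. The choice $(b,d,c)$ is \emph{dimensionally proper} if $\dim_bY=\dim\widetilde B-\kappa$, where
\[
\kappa=\sum_m\dim(E_m/W_m)\cdot\dim L_b(-D_m).
\]
\end{Definition}

By convention, a ghost of genus $0$ is a Schubert ghost for a dimensionally proper choice. For an irreducible core, Riemann--Roch gives
\begin{equation}\label{eq:kappa}
\kappa=\sum_m\big(h^0(D_m)-h^0(D_{m-1})\big)\,h^1(D_m).
\end{equation}

\begin{remark}[Finiteness]
The right side of \eqref{eq:rank} is $\dim W_{\le m}$. It equals $g$ as soon as some root has multiplicity $2g-1$ in $D_m$, so only the steps $l\le2g-1$ matter. These steps, and the ordering of their weights, depend on $d$ through finitely many linear equalities and inequalities. For given $b$ there are thus finitely many systems of rank conditions to test, with the $c_\epsilon$ as the only unknowns.
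\end{remark}

Fix $M$ with $L_b(-D_M)=0$, and put $E=E_{\le M}$. Choose complements $W'_m$ of $W_m$ in $E_m$, and let $U\subset\Omega=\Omega(b,d,c)$ be as in Lemma \ref{lem:chart}. Since $\dim W_{>m}=\dim L_b(-D_m)$, we have $\dim U=\kappa$.

\begin{Proposition}\label{prop:necessary}
Every $V\in Z(C)$ lies in $\Omega(b,d,c)$ for some choice $(b,d,c)$.
\end{Proposition}
\begin{proof}
Write $V$ as the limit of an arc in normal form, and let $(b,d,c)$ be determined by this arc. Fix $m$. Lift a basis of a complement of $L_b(-D_m)$ in $L_b$ to $H$, and let $H'$ be the $\bC\{t\}$-span of the lifts. If $\omega\in H'\setminus tH'$, then $\omega_{\alpha l}(0)\ne0$ for some $(\alpha,l)$ with $w_{\alpha l}\le m$. So $\rho_m(\omega)$ has order at most $m$, and by Lemma \ref{lem:expansion} its leading term $v$ is that of $\rho(\omega)$.

If the order is less than $m$, then $v\in E_{<m}$. If it equals $m$, then $\omega_{\alpha l}(0)=0$ whenever $w_{\alpha l}<m$. The image of $\omega$ then lies in $L_b(-D_{m-1})$, so the component of $v$ in $E_m$ lies in $W_m$. In both cases $v\in F_m$. By \S\ref{sub:limits},
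\[
\dim(V\cap F_m)\ge\rank H'=g-\dim L_b(-D_m).
\]
For $m=M$ this also gives $V\subset E$.
\end{proof}

\begin{Proposition}[Regeneration]\label{prop:regeneration}
If $(b,d,c)$ is dimensionally proper, then $\Omega(b,d,c)\subset Z(C)$.
\end{Proposition}
\begin{proof}
Since $Z(C)$ is closed, Lemma \ref{lem:chart}(c) reduces us to showing that $U\subset Z(C)$. Keep the $\zeta_\epsilon$ constant and put $\tau_\epsilon=c_\epsilon t^{d_\epsilon}$. The division \eqref{eq:newton} can be carried out over $\widetilde B\times\bD$, and gives holomorphic functions $\omega^a_{\alpha l}(b',t)$. Let $P(b',t)\subset E$ be the span of the $g$ vectors
\[
\sum_{w_{\alpha l}\le M}\omega^a_{\alpha l}(b',t)\,\phi_{\alpha l},\qquad 1\le a\le g.
\]
They are independent near $(b,0)$, because $L_b(-D_M)=0$.

The component of lowest weight of any non-zero element of $P(b,0)$ lies in some $W_m$. Hence $P(b,0)$ lies in the chart of Lemma \ref{lem:chart}, and its blocks with $m'\le m$ vanish. Write $P(b',t)$ as the graph of $u(b',t)$. We have $P(b',0)\cap E_{>m}\simeq L_{b'}(-D_m)$, so Lemma \ref{lem:chart}(b) gives
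\begin{equation}\label{eq:Y}
Y=\{b':u^-(b',0)=0\}.
\end{equation}

Consider the analytic set
\[
\Xi=\big\{(b',t,v)\in\widetilde B\times\bD\times U:\ u_{m'm}(b',t)=t^{m-m'}v_{m'm}\text{ for all }m'<m\big\}.
\]
It is defined by $\dim U$ equations, so each of its components has dimension at least $\dim\widetilde B+1$. By \eqref{eq:Y}, its part with $t=0$ is $Y\times U$. By hypothesis this has dimension $\dim\widetilde B$, so it is nowhere dense in $\Xi$. The part with $t\ne0$ projects isomorphically to $\widetilde B\times(\bD\setminus0)$. Therefore the locus where $t=0$ or the curve over $b'$ is singular is nowhere dense in $\Xi$.

Let $v\in U$. Curve selection gives a disc in $\Xi$ centred at $(b,0,v)$ whose other points avoid this locus. We may choose its coordinate $t'$ so that $t=(t')^e$ for some $e\ge1$. This is an arc in normal form with data $(b,ed,c)$. It has the same adapted vectors, with all weights multiplied by $e$. Lemma \ref{lem:expansion}, with $eM$ in place of $M$, applies to every element of $H\setminus t'H$. So the limit of the arc is $\lim\Lambda(t)P(b',t)$.

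We compute this limit by Lemma \ref{lem:chart}(a). The blocks with $m'<m$ converge to those of $v$, by the equations of $\Xi$. The blocks with $m'=m$ converge to $u_{mm}(b,0)=0$. The blocks with $m'>m$ are bounded before being multiplied by a positive power of $t$, so they converge to $0$. Hence the limit is the graph of $v$.
\end{proof}

\begin{Theorem}[Schubert criterion]\label{thm:B}
Let $f$ be a non-constant stable map. If $f$ is eventually smoothable, then all its ghosts are Schubert ghosts. If each ghost is a Schubert ghost for a dimensionally proper choice, then $f$ is eventually smoothable.
\end{Theorem}
\begin{proof}
If $N_f$ contains a member of $\Omega(b,d,c)$, then \eqref{eq:rank} holds. Conversely, assume \eqref{eq:rank}. As the $F_m$ increase, we can choose increasing subspaces $V_m\subset N_f\cap F_m$ of dimension $\dim W_{\le m}$. Then $V_M$ is a member of $\Omega(b,d,c)$ contained in $N_f$. Now combine Theorem \ref{thm:A} with Propositions \ref{prop:necessary} and \ref{prop:regeneration}.
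\end{proof}

\subsection{Examples}\label{sub:examples}

In each example, $C$ is the only ghost of $f$. We write $f_{ij}$ for the coefficient of $x_i^j$ in $f$, using affine coordinates centred at $q$.

\begin{Example}[The first inequality]
For $m=\min_id_{ii}$, condition \eqref{eq:rank} says that $W_m\subset N_f$. That is,
\[
\sum_\alpha\ \sum_{i\in I_\alpha,\ d_{ii}=m}c_{ii}\,\omega_{\alpha1}\,f_{i1}=0\qquad\text{for all }\omega\in L_b .
\]
For a smooth ghost this is the obstruction of \cite{RS2}. For a smooth core of genus one the other inequalities follow from this one. We recover the criterion of \cite{Va,Zi} that the vectors $f_{i1}$ be linearly dependent.
\end{Example}

\begin{Example}[A trigonal divisor]
Let $C$ be a general curve of genus $4$, and let $p_1+p_2+p_3$ be a general member of one of its two pencils of degree $3$. Take $d=(2,3,3)$. The number $h^1(D_m)$ drops by one at $m=2,3,4,6$. We find $W_2=\langle e_{11}\rangle$, $W_4=\langle e_{12}\rangle$ and
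\[
W_3=\langle\beta_1c_2e_{21}+\beta_2c_3e_{31}\rangle,\qquad
W_6=\langle\beta_3c_1^3e_{13}+\beta_4c_2^2e_{22}+\beta_5c_3^2e_{32}\rangle,
\]
with non-zero constants $\beta_a$. The inequalities say that $N_f$ contains $W_2$ and $W_3$, and meets $F_4$ and $F_6$ in codimension at most one.

Suppose the three branches of $f$ are $(x_1^2,x_1^3)$, $(x_2,x_2^2)$ and $(x_3,0)$. Then $N_f$ contains
\[
e_{11},\qquad e_{21}-e_{31},\qquad e_{12}-e_{21},\qquad e_{13}-e_{22}+e_{32}.
\]
Choose $c_2,c_3$ so that $W_3=\langle e_{21}-e_{31}\rangle$. The annihilator of $\bigoplus W_m$ is a ring, by Remark \ref{rem:model}. It contains $x_2+x_3$, hence also $x_2^2+x_3^2$, so $\beta_4c_2^2+\beta_5c_3^2=0$. A suitable $c_1$ now gives $W_6=\langle e_{13}-e_{22}+e_{32}\rangle$. By Theorems \ref{main:B} and \ref{main:C}(ii), $f$ is eventually smoothable. The model ghost condition for these weights would require $f_{12}=0$.
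\end{Example}

\begin{Example}[Weierstrass points]\label{ex:W}
Let $C$ be smooth and $n=1$, and let $\ell_1<\dots<\ell_g$ be the gaps at $p=p_1$. We may take $d_1=1$, and we write $e_j=e_{1j}$. Then $F_{\ell_a}=\langle e_1,\dots,e_{\ell_a}\rangle$, and $\kappa=\sum(\ell_a-a)$ is the Weierstrass weight. So Definition \ref{def:proper} agrees with the definition in \cite{EH2}. The dimension of $N_f\cap\langle e_1,\dots,e_m\rangle$ is the number of integers in $[1,m]$ which are not vanishing orders of functions $h\circ f$. This gives the criterion stated in the introduction.

For instance, normalize a plane quintic $v^4=u^5+(\text{terms of lower weight})$ with exactly one node, where $u$ and $v$ have weights $4$ and $5$. Let $p$ be the point at infinity. Then $g=5$, the gaps are $1,2,3,6,7$, and $\kappa=4$. The map $\mu$ of Lemma \ref{lem:gauss} is injective. Indeed, a relation $du\cdot\omega_1+dv\cdot\omega_2=0$ with non-zero $\omega_a\in H^0(\omega_C(-5p))$ would give $\deg(dv/du)\le3$, whereas $dv$ has $14$ zeros and none of them is a zero of $du$. So $p$ is dimensionally proper, and $f(x)=(x^4,x^5+x^7)$ is eventually smoothable.

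This map does not have a model ghost. That would require a coordinate $y$, with $x=\lambda y(1+\beta y+\gamma y^2+\cdots)$, in which neither component of $f$ contains $y^6$ or $y^7$. The coefficients of $y^6$ force $\beta=\gamma=0$. The coefficient of $y^7$ in the second component is then $\lambda^7\ne0$.
\end{Example}

\begin{Example}[The dimension hypothesis is needed]\label{ex:hyp}
Let $p$ be a Weierstrass point of a hyperelliptic curve $C$ of genus $3$, so that the gaps are $1,3,5$. Let $f(x)=(x^3,x^4)$. Then $N_f=\langle e_1,e_2,e_5\rangle$, and $C$ is a Schubert ghost. We show that $N_f\notin Z(C)$, so that $f$ is not eventually smoothable.

Along any arc, $V(s,\tau)$ has a basis of the form
\[
v_1=e_1+o(1),\qquad v_2=\tfrac{\alpha}{\tau}e_2+e_3+o(1)e_4,\qquad v_3=\tfrac{\beta}{\tau^3}e_2+\tfrac{\gamma}{\tau}e_4+e_5 .
\]
Here $\alpha,\beta,\gamma\in t\,\bC\{t\}$ depend on the family of curves and not on $\tau$. Suppose the limit is $N_f$. The limiting direction of $v_2$ lies in $N_f$, so $\alpha/\tau\to\infty$. The vector $v_3-(\beta/\alpha\tau^2)v_2$ lies in $\langle e_3,e_4,e_5\rangle$, so its limiting direction is that of $e_5$. Thus $\beta/\alpha\tau^2\to0$ and $\gamma/\tau\to0$, and therefore $\beta/\alpha^3\to0$ and $\gamma/\alpha\to0$.

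Replacing $\tau$ by $\alpha$ now gives an arc with limit $\langle e_1,e_2+e_3,e_5\rangle$. This plane annihilates $x^2-x^3$ but not its square, contradicting the last assertion of Proposition \ref{prop:extend}.
\end{Example}

\appendix

\section{Analysis of Brill--Noether loci}\label{app}

This appendix proves Theorem \ref{main:C}. Let $C_0$ be a smooth curve of genus $g$ with distinct points $y_1,\dots,y_k$. Let $0=D_0\le D_1\le\cdots$ be any chain of divisors supported on these points. Only its members of degree at most $2g-2$ play a role, so for fixed $g$ and $k$ there are finitely many chains to consider.

\subsection*{Notation for this appendix}
\begin{center}
\begin{tabular}{rl}
$Y$ & Locus in $B_0$ where all $h^0(D_m)$ have the same values as on $C_0$.\\
$T$ & The sum $\sum_m\big(H^0(D_m)/\bC\big)\otimes H^0(\omega_{C_0}(-D_m))$ in $\big(\bC(C_0)/\bC\big)\otimes H^0(\omega_{C_0})$.\\
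$\mu$ & The map $T\to H^0\big(\omega_{C_0}^{\otimes2}(\sum y_\alpha)\big)$ given by $u\otimes\omega\mapsto du\cdot\omega$.
\end{tabular}
\end{center}

\begin{Lemma}\label{lem:gauss}
The codimension of $Y$ at $0$ is at least $\rank\mu$. If the chain comes from Definition \ref{def:schubert} and $\mu$ is injective, then the choice is dimensionally proper.
\end{Lemma}
\begin{proof}
Give $Y$ its reduced structure. By Grauert's theorem, each $u\in H^0(D_m)$ extends over $Y$. Let $\eta\in H^1(T_{C_0}(-\sum y_\alpha))$ be tangent to $Y$. The obstruction to extending $u$ in the direction $\eta$ is $du(\eta)\in H^1(\cO(D_m))$, so this class vanishes. By Serre duality, $\eta$ annihilates the image of $\mu$. This proves the first claim. By \eqref{eq:kappa} we have $\dim T=\kappa$, and by \eqref{eq:Y} the codimension of $Y$ is at most $\kappa$. The second claim follows.
\end{proof}

Write a non-zero element of $T$ as $\sum_{a=1}^ru_a\otimes\omega_a$, with
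\begin{equation}\label{eq:triangular}
u_a\in H^0(D_{m_a}),\qquad\omega_a\in H^0(\omega_{C_0}(-D_{m_a})),\qquad m_1\le\dots\le m_r,
\end{equation}
and with $r$ minimal. If some $u_a$ were a combination of earlier ones modulo constants, or some $\omega_a$ were a combination of later ones, that term could be absorbed into the others. So both families are linearly independent, and $r$ is the rank of the tensor. In particular,
\begin{equation}\label{eq:special}
h^0(D_{m_1})\ge2,\qquad h^1(D_{m_1})\ge r.
\end{equation}
No tensor of rank one lies in $\ker\mu$. We call a tensor of rank two in $\ker\mu$, for any chain, a \emph{short relation}.

\begin{Lemma}\label{lem:five}
If $\mu$ is not injective and $\ker\mu$ contains no short relation, then $\rank\mu\ge5$.
\end{Lemma}
\begin{proof}
Write a non-zero element of the kernel as in \eqref{eq:triangular}. Then $r\ge3$. The six tensors $u_a\otimes\omega_{a'}$ with $a\le a'\le3$ lie in $T$, and they span a copy of the space of upper triangular $3\times3$ matrices. Every two-dimensional subspace of it contains a non-zero singular matrix. Hence it meets $\ker\mu$ in dimension at most one.
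\end{proof}

\begin{Lemma}\label{lem:short}
Let $g\ge3$. A general curve of genus $g$ has no short relation, for any choice of points. The pointed curves with a short relation have codimension at least $1+g/3$ in $\cM_{g,k}$.
\end{Lemma}
\begin{proof}
Let $du_1\cdot\omega_1+du_2\cdot\omega_2=0$ be a short relation as in \eqref{eq:triangular}. Since $\deg D_{m_2}\le2g-2$, such data form finitely many algebraic families. Let $C'$ be the normalization of the image of $(u_1,u_2):C_0\to\bP^1\times\bP^1$. There are three cases.

\emph{Case 1: $C_0\to C'$ is an isomorphism.} We claim that such curves depend on at most $g$ moduli, so that they have codimension at least $2g-3$. Otherwise there is a family $\pi:\cX\to S$ of such curves over a manifold of dimension greater than $g$, whose classifying map to $\cM_g$ has finite fibres, and on which the points $y_\alpha$ and the relation vary holomorphically. Using the exterior derivative on the total space, put
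\[
\Theta=du_1\otimes\omega_1+du_2\otimes\omega_2 .
\]
By \eqref{eq:triangular}, this is a holomorphic section of $\Omega_\cX(\log\sum y_\alpha)\otimes\omega_{\cX/S}$. Its restriction to each fibre, as a quadratic differential, is zero. So it is a section of $\pi^*\Omega_S\otimes\omega_{\cX/S}$, that is, a map $T_S\to\pi_*\omega_{\cX/S}$.

The target has rank $g$, so the kernel contains a non-zero local vector field. Over an integral curve of this field we have $\Theta=0$, and hence $du_1\wedge du_2=0$. The map $(u_1,u_2)$ therefore has rank one on this surface, and nearby fibres have the same image. They are all isomorphic to the normalization of that image, a contradiction.

\emph{Case 2: $C_0\to C'$ has degree at least $2$ and $g(C')\ge1$.} By the Riemann--Hurwitz formula, such curves depend on at most $2g-2$ moduli. So they have codimension at least $g-1$.

\emph{Case 3: $C'=\bP^1$.} Let $e$ be the degree of $C_0\to\bP^1$. The functions $1,u_1,u_2$ are independent, so their common polar divisor on $\bP^1$ has degree at least two. Hence there are divisors $A\le A'\le D_{m_2}$ such that $A$ is a fibre and $A'$ is a sum of two fibres. The differential $\omega_2$ shows that $h^1(2A)=h^1(A')\ge1$. By Theorem \ref{thm:petri}, $C_0$ is not general.

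Now apply Lemma \ref{lem:gauss} to the chains $0\le A$ and $0\le A'$. Fixing one factor of the tensor shows that the two ranks are at least
\[
h^1(A)\ge g+1-e\qquad\text{and}\qquad h^0(A')-1\ge2e+1-g .
\]
Twice the first bound plus the second is $g+3$. So one of the two loci has codimension at least $1+g/3$ at our pointed curve.

Since $2g-3$ and $g-1$ are also at least $1+g/3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:C}]
Suppose that some choice is not dimensionally proper. By Lemma \ref{lem:gauss}, $\ker\mu$ contains a tensor of rank $r\ge2$. By \eqref{eq:special}, both $D_{m_1}$ and its residual move in pencils, so $C_0$ has gonality at most $g-1$. This is impossible in case (i). We may now assume that $g\ge3$.

By Lemmas \ref{lem:gauss} and \ref{lem:five}, either the pointed curve has a short relation, or $Y$ has codimension at least five there. There are finitely many loci $Y$ in $\cM_{g,k}$, so Lemma \ref{lem:short} gives (iii).

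Finally, let $C_0$ be general. By Lemma \ref{lem:short} it has no short relation, so $r\ge3$. Then \eqref{eq:special} and Theorem \ref{thm:petri} give $g\ge6$. Moreover, a locus of codimension at least five in $\cM_{g,k}$ can dominate $\cM_g$ only if $k\ge5$. This proves (ii).
\end{proof}

\end{document}
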